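\documentclass[aps,pra,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Higher-Order Radiative Corrections to One-Photon Decays of Hydrogenic Ions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The one-loop correction to the E1 decay rates of the $2p_{1/2}$ and $2p_{3/2}$ states of hydrogenic ions, known analytically only in its leading order $\alpha(Z\alpha)^2$, is extended by two orders. Closed forms are obtained for the $\alpha(Z\alpha)^3$ term, for the double and single logarithms of order $\alpha(Z\alpha)^4$, and for the complete vacuum polarization through $\alpha(Z\alpha)^4$. For the M1 decay of the $2s$ state, the leading logarithm and the $\alpha(Z\alpha)^3$ term are derived. Once a difference in the treatment of retardation is accounted for, the E1 result agrees at low $Z$ with the most accurate all-order calculation. The comparison supports the analytic value of a constant on which earlier analytic and numerical work disagreed.
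\end{abstract}

\maketitle

\section{Introduction}

Several terms of the $Z\alpha$ expansion are known for the one-loop Lamb shift \cite{reviews} and for the bound-electron $g$ factor \cite{PCJY,PP}. For decay rates the expansion has stopped at its first order. The logarithmic correction of relative order $\alpha(Z\alpha)^2$ to E1 decays was found by Karshenboim and Ivanov \cite{IK}. Sapirstein, Pachucki, and Cheng \cite{SPC} completed that order for the $2p$ states and also calculated the correction numerically to all orders in $Z\alpha$. Their two methods did not fully agree. The self-energy constant for $2p_{1/2}$ was 6.051~68 analytically and 6.67(20) numerically, and they assigned it an error of 10\%. A more accurate all-order calculation has since been made by Kozlov, Kaygorodov, Demidov, and Yerokhin \cite{KKDY}. It departs from the leading-order formula by ten times its quoted error already at $Z=3$.

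Less is known about the M1 decay of the $2s$ state. The correction of order $\alpha$ vanishes \cite{LF}, and to our knowledge no coefficient of the correction that remains has been calculated. Numerical cancellations restricted the all-order results of Ref.~\cite{SPC} to $Z\ge50$.

In this paper the E1 expansion is carried through order $\alpha(Z\alpha)^4\ln(Z\alpha)$, and the first coefficients of the M1 expansion are obtained. The method is to subtract from the correction to the rate a suitable multiple of the Lamb shift. This removes all contributions from short distances and leaves integrals that can be done in closed form. The same idea underlies the normalized difference of $s$-state Lamb shifts \cite{K97,JCP} and the calculation of higher-order self-energies in molecular ions \cite{KHK}. The nonlogarithmic self-energy terms of order $\alpha(Z\alpha)^4$ for E1 and $\alpha(Z\alpha)^2$ for M1 are not calculated here.

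\section{Lowest-order calculation}

We set $\hbar=c=m=1$, take the nucleus to be pointlike and infinitely heavy, and write
\begin{equation}
x=Z\alpha,\qquad L=\ln(Z\alpha)^{-2},\qquad \gamma=\sqrt{1-x^2}.
\end{equation}
The ground state is denoted by $a$, the decaying state by $v$, and the photon energy by $\omega=E_v-E_a$. As in Ref.~\cite{SPC}, the correction to the Dirac rate $\Gamma_0$ is expressed as
\begin{equation}
\Gamma=\Gamma_0\Big[1+\frac{\alpha}{\pi}R\Big].
\end{equation}
We will need the amplitudes for an arbitrary central potential $V$, for which the radial functions satisfy
\begin{equation}
P'=-\frac{\kappa}{r}P+(1+E-V)Q,\qquad Q'=\frac{\kappa}{r}Q+(1-E+V)P .
\label{dirac}
\end{equation}
Let $N=P_aP_v+Q_aQ_v$.

The E1 rate is proportional to $\omega^3D^2$, where \cite{Grant}
\begin{equation}
D=\frac{3}{\omega}\int dr\,\Big\{j_1(\omega r)N-\tfrac12 j_2(\omega r)\big[(\kappa_v+3)Q_aP_v+(\kappa_v-1)P_aQ_v\big]\Big\}.
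\end{equation}
Through relative order $x^2$ the second term can be evaluated with $Q=(P'+\kappa P/r)/2$. An integration by parts, using $(P_vP_a'-P_aP_v')'=(2\omega-2/r^2)P_aP_v$, then gives
\begin{equation}
D=\int dr\,\Big[rN+\Big(c_j\,\omega r-\frac{\omega^2r^3}{30}\Big)P_aP_v\Big],
\qquad c_j=-\frac16-\frac{\vec\sigma\cdot\vec l}{4}.
\label{D}
\end{equation}
Here $\vec\sigma\cdot\vec l=-2$ for $2p_{1/2}$ and $+1$ for $2p_{3/2}$. The terms containing $\omega$ describe retardation.

The M1 rate is $\alpha\omega^3\mu^2$, with
\begin{equation}
\mu=-\frac{2}{\omega}\int dr\,j_1(\omega r)\,T,\qquad T=P_aQ_v+Q_aP_v .
\end{equation}
With $S=P_aQ_v-Q_aP_v$, Eq.~(\ref{dirac}) implies
\begin{equation}
S'=-\omega N,\qquad 2T=N'-\frac2r(P_aP_v-Q_aQ_v)-\omega S .
\label{ident}
\end{equation}
Since the states are orthogonal, $\int rT=2\int Q_aQ_v-\frac14\omega^2\int r^2N$. To leading order one also has $\int r^3T=-\frac52\int r^2N$. The terms in $\omega^2$ cancel in $\mu$, and we recover the known leading-order result \cite{Drake}
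\begin{equation}
\mu=-\frac43\int dr\,Q_aQ_v=\frac23\langle a|V|v\rangle .
\label{mu}
\end{equation}
For the Coulomb potential $\mu=-8\sqrt2\,x^2/81$ and $\Gamma_0=\alpha x^{10}/972$. For $v=a$, Eq.~(\ref{ident}) gives the $g$ factor, $g=2-\frac83\int Q_a^2$.

\section{Perturbative approach}
\label{sec:pert}

We use nonrelativistic QED in $3-2\varepsilon$ space dimensions, as formulated by Jentschura, Czarnecki, and Pachucki \cite{JCP}. The self-energy has three parts. In the low-energy part the virtual photon has energy of order $x^2$ and the electron has momentum of order $x$, and the expansion runs in even powers of $x$. In the middle-energy part the photon momentum is of order one. This part is described by the Dirac Hamiltonian with form factors $F_1$ and $F_2$, together with local operators quadratic in the field. In the high-energy part two or more Coulomb photons are exchanged at momenta of order one, which gives contact operators. Logarithms of $x$ can arise in two ways.

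The first is through the infrared poles of the middle-energy part. At one loop $F_2$ has no pole. The poles of $F_1$ and of the quadratic operator, given in Sec.~III of Ref.~\cite{JCP}, add to the Dirac Hamiltonian the term $-(\alpha/\pi)H_L/(2\varepsilon)$, where
\begin{equation}
H_L=\frac13\nabla^2V+\frac1{20}\nabla^4V+\frac23\,e^2\vec E^{\,2}.
\label{HL}
\end{equation}
The low-energy part has the opposite pole and carries an extra factor $x^{-4\varepsilon}$. Provided the matrix elements are finite, the sum therefore contains $(\alpha/\pi)L\,H_L$.

Equation~(\ref{HL}) was derived for a static field, but it also holds when a real photon is emitted. The form factor $F_1$ does not change the emission vertex, because $q^2=0$ there. The part of the two-photon amplitude that is not generated by form factors is local and gauge invariant, so at order $1/m^3$ it is a combination of $\vec E^{\,2}$ and $\vec B^{\,2}$. The coefficient of $\vec E^{\,2}$ is fixed by the static case, and $\vec B^{\,2}$ has no term linear in the radiation field. Thus $\vec E$ in Eq.~(\ref{HL}) is the sum of the Coulomb and radiation fields. Quadratic operators of order $1/m^4$ affect the E1 amplitude only beyond relative order $x^4$.

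The second source of logarithms is the divergence of matrix elements at $r=0$. These divergences are local, and have the form of contact operators with $n\ge2$ Coulomb exchanges. The operator $x^n\delta^3(\vec r)$ changes the E1 rate in relative order $x^{n+1}$. With two gradients added it enters in order $x^{n+3}$. A contact coupling to the photon, $x^n\vec E\cdot\vec\nabla\delta^3(\vec r)$, enters in order $x^{n+5}$. Through order $x^4$, then, the high-energy part and all divergences at the origin are multiples of $\delta^3(\vec r)$. Their effect on the rate is proportional to their effect on the $1s$ energy.

Suppose that a contact interaction shifts the $1s$ level by $\delta E=x^2\eta$ and changes the rate by $\delta\Gamma/\Gamma_0=K_s(x)\,\eta$. Let $K_p$ be the same ratio for a contact interaction in the $2p$ state. We write the self-energy shift of a level with principal quantum number $n$ as $(\alpha/\pi)x^4A(x)/n^3$, and subtract from $R$ the change that contact interactions with these shifts would produce. All contact terms cancel in the difference, whatever their coefficients. The difference consequently has no term of order $x^3$, and its only logarithm comes from $H_L$. The first term of $H_L$ is itself a contact potential and drops out, together with its relativistic corrections. Hence
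\begin{equation}
R_{\rm SE}=x^2\Big[K_s(x)A_{1s}(x)+\tfrac18K_pA_{2p}(x)+C_0\Big]+x^4\big[C_1L+O(1)\big],
\label{master}
\end{equation}
where $C_0$ is a constant and $C_1$ is the subtracted effect of the last two terms of Eq.~(\ref{HL}).

The level shifts are \cite{reviews,K97}
\begin{eqnarray}
A_{1s}&=&\tfrac43L+A_{40}+A_{50}x+x^2\big[-L^2+A_{61}L+A_{60}\big]+\tfrac12A_{50}x^3L+\ldots,
\nonumber\\
A_{50}&=&4\pi\Big(\frac{139}{128}-\frac{\ln2}{2}\Big),\qquad
A_{61}=\frac{28}{3}\ln2-\frac{21}{20}.
\label{A1s}
\end{eqnarray}
The function $A_{2p}$ is a constant plus $x^2[A_{61}^{2p}L+O(1)]$, with $A_{61}^{2p}=103/180$ for $j=1/2$ and $29/90$ for $j=3/2$. The constant $C_0$ is already contained in the result of Ref.~\cite{SPC}. It remains to calculate $K_p$, $C_1$, and $K_s$ through order $x^2$.

\section{Contact interactions}
\label{sec:contact}

\subsection{Perturbed ground state}

With $\rho=xr$, the ground state is $P_a\propto\rho^\gamma e^{-\rho}$, $Q_a=-xP_a/(1+\gamma)$. Outside the range of the perturbation, Eq.~(\ref{dirac}) gives
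\begin{equation}
P_a\,\delta Q_a-Q_a\,\delta P_a=\delta E\int_r^\infty dr'\,(P_a^2+Q_a^2).
\end{equation}
This is solved by
\begin{equation}
\delta P_a=\eta\,u\,P_a,\qquad \delta Q_a=\eta\,(u-2w)\,Q_a,\qquad
w=\rho\int_0^\infty d\tau\,(1+\tau)^{2\gamma}e^{-2\rho\tau}.
\end{equation}
The first of Eqs.~(\ref{dirac}) becomes
\begin{equation}
\frac{du}{d\rho}=\gamma-1+2w\Big(1+\frac{1-\gamma}{\rho}\Big).
\end{equation}
Let $\langle\ \rangle_n$ denote the average with weight $P_n^2$. Normalization requires $\langle u\rangle_a=(1-\gamma)\langle w\rangle_a$, and $\langle w\rangle_a=\gamma+\frac12$. Using $\langle e^{-2\rho\tau}\rangle_a=(1+\tau)^{-2\gamma-1}$, we find, to all orders in $x$,
\begin{equation}
u=\gamma\rho+\frac32-\gamma-2\gamma^2-\int_0^\infty\frac{d\tau}{\tau}
\bigg\{(1+\tau)^{2\gamma-1}\big[1+(1-\gamma)\tau\big]e^{-2\rho\tau}-\frac1{(1+\tau)^2}\bigg\}.
\label{u}
\end{equation}
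The normalization can be checked through
\begin{equation}
\delta\int dr\,Q_a^2=(1-\gamma)\,\eta\,\langle u-2w\rangle_a=-\big(\gamma+\tfrac12\big)\,\delta E .
\label{HF}
\end{equation}
This is what the Hellmann--Feynman theorem requires, since the shift due to a fixed short-range potential scales with the electron mass as $m^{2\gamma+1}$.

Expanding $u=u_0+x^2u_1+\ldots$ and $w=w_0+\ldots$, we have
\begin{eqnarray}
u_0&=&\rho-\frac52-\frac1{2\rho}+\ln2\rho+\gamma_E,\qquad
w_0=\frac12+\frac1{2\rho}+\frac1{4\rho^2},
\nonumber\\
u_1&=&\frac52-\frac\rho2+\int_0^\infty d\tau\,(1+\tau)\Big[\frac{\ln(1+\tau)}{\tau}-\frac12\Big]e^{-2\rho\tau},
\end{eqnarray}
where $\gamma_E$ is Euler's constant. The function $u_0$ is the nonrelativistic perturbed orbital used in Refs.~\cite{IK,SPC}.

\subsection{Change in the E1 rate}

To order $x^2$ the large components of the $2p$ states are
\begin{eqnarray}
P_v&\propto&\rho^2e^{-\rho/2}\Big[1+x^2\Big(\frac3{4\rho}-\frac\rho{16}-\frac{\ln\rho}{2}\Big)\Big]\qquad (j=1/2),
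\nonumber\\
P_v&\propto&\rho^2e^{-\rho/2}\Big[1-x^2\,\frac{\ln\rho}{4}\Big]\qquad (j=3/2).
\end{eqnarray}
The small components enter through $Q_aQ_v=x^2t_jP_aP_v$, with $t_{1/2}=1/8-3/(4\rho)$ and $t_{3/2}=1/8$. Since $\omega=3x^2/8$ in lowest order, the integrand of Eq.~(\ref{D}) is proportional to $\rho^4e^{-3\rho/2}(1+x^2q_j)$, where
\begin{equation}
q_{1/2}=-\ln\rho-\frac\rho{16}-\frac{3\rho^2}{640},\qquad
q_{3/2}=-\frac34\ln\rho-\frac{3\rho^2}{640}.
\end{equation}
Let $\langle\ \rangle$ denote the average with weight $\rho^4e^{-3\rho/2}$, and let ${\rm cov}(f,h)=\langle fh\rangle-\langle f\rangle\langle h\rangle$. Then $\delta D/D=\eta\,(b_0+x^2b_2)$, with
\begin{equation}
b_0=\langle u_0\rangle,\qquad
b_2=\langle u_1\rangle+{\rm cov}(u_0,q_j)-2\langle w_0t_j\rangle+\frac13-c_j .
\label{b2}
\end{equation}
The term $\frac13-c_j$ comes from the shift $\delta\omega=-x^2\eta$ in the retardation terms of Eq.~(\ref{D}), with $\langle\rho^2\rangle=40/3$.

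The results involve the constants
\begin{equation}
\lambda=\ln\frac43,\qquad Y={\rm Li}_2\Big(\frac14\Big)+\frac{39}{16}\lambda=0.968\,877\,69 .
\end{equation}
The averages that contain $u_0$ and $w_0$ are gamma-function integrals:
\begin{eqnarray}
&&\langle u_0\rangle=\frac{131}{48}+\lambda,\qquad
\langle w_0\rangle=\frac{47}{64},\qquad \Big\langle\frac{w_0}{\rho}\Big\rangle=\frac{81}{256},
\nonumber\\
&&{\rm cov}(u_0,\ln\rho)=\frac{\pi^2}6-\frac{409}{576},\qquad
{\rm cov}(u_0,\rho)=\frac{217}{72},\qquad {\rm cov}(u_0,\rho^2)=\frac{47}{2}.
\end{eqnarray}
For $\langle u_1\rangle$ we set $y=4\tau/3$, so that $\langle e^{-2\rho\tau}\rangle=(1+y)^{-5}$. Partial fractions reduce the logarithmic term to
\begin{equation}
\int_0^\infty\! dy\,\frac{\ln(1+3y/4)}{y(1+y)}=\frac{\pi^2}{6}-{\rm Li}_2\Big(\frac14\Big),\qquad
\int_0^\infty\! dy\,\frac{\ln(1+3y/4)}{(1+y)^{n+1}}=\frac{M_n}{n},
\end{equation}
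where $M_1=3\lambda$ and $M_{n+1}=3/n-3M_n$. This gives
\begin{eqnarray}
\langle u_1\rangle&=&\frac56-\frac{15}{128}+\frac{\pi^2}6-{\rm Li}_2\Big(\frac14\Big)-M_1-\frac{M_2}2-\frac{M_3}3-\frac{M_4}{16}
\nonumber\\
&=&\frac{\pi^2}{6}-Y+\frac{95}{384}.
\end{eqnarray}
Equation~(\ref{b2}) now yields
\begin{eqnarray}
b_2^{(1/2)}&=&\Big[\frac{4885}{4608}-Y\Big]-\frac{141}{1280},
\nonumber\\
b_2^{(3/2)}&=&\Big[\frac{229}{384}+\frac{\pi^2}{24}-Y\Big]+\frac{819}{1280}.
\label{b2res}
\end{eqnarray}
In each line the last term is due to retardation. As a check, the same bracketed values are obtained from the velocity form of the dipole integral, $\omega\int rN=\int[(\kappa_v+2)P_aQ_v+\kappa_vQ_aP_v]$.

The change in the rate is $2\,\delta D/D+3\,\delta\omega/\omega$. The Dirac value of $\omega$ is $\frac38x^2(1+\frac{11}{48}x^2)$ for $j=1/2$ and $\frac38x^2(1+\frac5{16}x^2)$ for $j=3/2$. Therefore $K_s=K_0+x^2K_2+\ldots$, with
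\begin{eqnarray}
K_0&=&2\lambda-\frac{61}{24}=-1.966\,303,
\nonumber\\
K_2^{(1/2)}&=&\frac{43007}{11520}-2Y=1.795\,491,
\nonumber\\
K_2^{(3/2)}&=&\frac{9547}{1920}+\frac{\pi^2}{12}-2Y=3.857\,107 .
\label{K}
\end{eqnarray}
The value of $K_0$ agrees with Refs.~\cite{IK,SPC}.

\subsection{Perturbed $2p$ state}

The nonrelativistic approximation suffices for $K_p$. In atomic units, a potential $U$ with expectation value $\eta$ changes the radial function of the state $n$ into $P_n(1+f)$, where
\begin{equation}
\frac{df}{d\rho}=\frac{2}{P_n^2}\int_\rho^\infty d\rho'\,(\eta-U)P_n^2,\qquad
\frac{\delta D}{D}=\langle f\rangle-\langle f\rangle_n .
\label{f}
\end{equation}
For a contact interaction only the term in $\eta$ survives at $\rho>0$. For the $2p$ state it gives
\begin{equation}
f=\eta\Big[-\frac{16}{\rho^3}-\frac{24}{\rho^2}-\frac{24}{\rho}+8\ln\rho+2\rho\Big],\qquad
\frac{\delta D}{D}=-\eta\Big[\frac{125}{12}+8\ln\frac32\Big].
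\end{equation}
Adding $3\,\delta\omega/\omega=8\eta$ to twice this value, we obtain
\begin{equation}
K_p=-\frac{77}{6}-16\ln\frac32=-19.320\,775 .
\end{equation}

\section{Self-energy}
\label{sec:SE}

The coefficient $C_1$ can also be calculated nonrelativistically. The term in $\eta$ of Eq.~(\ref{f}) is exactly what was subtracted in Eq.~(\ref{master}), so only the term in $U$ is needed.

For the $1s$ state we write $\langle f\rangle-\langle f\rangle_a$ as the integral of $df/d\rho$ times the difference of the two normalized weights, each integrated from $\rho$ to infinity. Exchanging the order of integration gives the subtracted correction as $\langle\chi U\rangle_a$, where $\chi(0)=0$ and
\begin{equation}
\frac{d\chi}{d\rho}=-\frac1{2\rho^2}\bigg[e^{\rho/2}\sum_{k=0}^4\frac{(3\rho/2)^k}{k!}-1-2\rho-2\rho^2\bigg].
\end{equation}
Near the origin $\chi=-\rho^2/3+\ldots$, which makes the matrix elements of the singular operators finite. For $\nabla^4V=4\pi\nabla^2\delta^3(\vec\rho\,)$ we find
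\begin{equation}
\langle\chi\nabla^4V\rangle_a=4\nabla^2\chi(0)=-8 .
\label{minus8}
\end{equation}
For $(\nabla V)^2=1/\rho^4$, term-by-term integration of the power series of $\chi$ gives
\begin{eqnarray}
\Big\langle\frac{\chi}{\rho^4}\Big\rangle_a&=&-\frac12\sum_{n=1}^\infty\frac1{4^n}
\bigg[\frac1{n(n+1)^2(n+2)}+\frac3{n(n+1)^2}+\frac9{2n}+\frac{27(n-1)}{8(n+1)}\bigg]
\nonumber\\
&=&8Y-\frac{137}{16}.
\end{eqnarray}

In the $2p$ state $\nabla^4V$ is a pure contact interaction and drops out. For $U=1/\rho^4$, Eq.~(\ref{f}) gives $f=2/(3\rho^3)$, which contributes $\frac23(\frac9{64}-\frac1{24})=\frac{19}{288}$ to $\delta D/D$.

The last contribution is the cross term between the Coulomb and radiation fields in $\frac23e^2\vec E^{\,2}$. It replaces the dipole operator $z$ by $z+\frac43\partial_zV$, and cannot be represented by a potential acting on the states. Since $\langle a|\partial_zV|v\rangle=\omega^2\langle a|z|v\rangle$, it contributes $\frac43(\frac38)^2=\frac3{16}$.

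Collecting these terms, with a factor of two for the rate, we have for both values of $j$
\begin{equation}
C_1=2\bigg[-\frac8{20}+\frac23\Big(8Y-\frac{137}{16}+\frac{19}{288}\Big)+\frac3{16}\bigg]
=\frac{32}3Y-\frac{6347}{540}.
\end{equation}
Equation~(\ref{master}) now takes the form
\begin{equation}
R_{\rm SE}=x^2\big[R_{21}L+R_{20}\big]+x^3R_{30}+x^4\big[R_{42}L^2+R_{41}L+O(1)\big].
\label{RSE}
\end{equation}
The first coefficient, $R_{21}=\frac43K_0$, is that of Ref.~\cite{IK}. We take $R_{20}$ from Ref.~\cite{SPC}, where it is 6.051~68 for $2p_{1/2}$ and 5.984~36 for $2p_{3/2}$. The next two coefficients are the same for both states,
\begin{equation}
R_{30}=K_0A_{50}=-18.269\,15,\qquad R_{42}=-K_0=1.966\,303 .
\end{equation}
The single logarithm is $R_{41}=K_0A_{61}+\frac43K_2+\frac18K_pA_{61}^{2p}+C_1$, that is,
\begin{eqnarray}
R_{41}^{(1/2)}&=&K_0A_{61}+8Y-\frac{103}{90}\ln\frac32-\frac{16619}{2160}=-11.063\,12,
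\nonumber\\
R_{41}^{(3/2)}&=&K_0A_{61}+8Y+\frac{\pi^2}9-\frac{29}{45}\ln\frac32-\frac{1523}{270}=-7.710\,52 .
\label{R41}
\end{eqnarray}
One term of the next order follows as well. The low-energy part has no odd orders, and the logarithm of order $\alpha x^7$ in the level shifts is a pure $s$-state contact term \cite{K97}. It adds $\frac12R_{30}\,x^5L$ to Eq.~(\ref{RSE}).

\section{Vacuum polarization}

Vacuum polarization has no low-energy part, so here the nonlogarithmic term can be obtained too. The Uehling potential has a range of order one and the gradient expansion $(\alpha/\pi)[-\nabla^2V/15-\nabla^4V/140+\ldots]$. Through relative order $x^4$, its effects beyond these two terms and the whole effect of the Wichmann--Kroll potential are of contact type. Emission of the photon from the electron loop requires two Coulomb vertices on the loop and enters in order $x^5$.

The only term that survives the subtraction is thus $\nabla^4V$ in the $1s$ state. By Eq.~(\ref{minus8}) it contributes $2\times8/140=4/35$, so that
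\begin{equation}
R_{\rm VP}=x^2\Big[K_sW_{1s}+\tfrac18K_pW_{2p}\Big]+\frac4{35}x^4+O(x^5L).
\end{equation}
The level shifts $W$, normalized in the same way as $A$, are \cite{reviews}
\begin{equation}
W_{1s}=-\frac4{15}+\frac{5\pi}{48}x+x^2\Big[-\frac2{15}L+\frac4{15}\ln2-\frac{1289}{1575}+\frac{19}{45}-\frac{\pi^2}{27}\Big],
\end{equation}
and $W_{2p}=-9x^2/140$ for $j=1/2$ and $-x^2/70$ for $j=3/2$. The result is
\begin{equation}
R_{\rm VP}=0.524\,347\,x^2-0.643\,471\,x^3+x^4\big[0.262\,174\,L+W_j\big]+O(x^5L),
\label{RVP}
\end{equation}
with $W_{1/2}=0.925\,09$ and $W_{3/2}=0.254\,57$. The first term agrees with Ref.~\cite{SPC}.

\section{M1 decay of the $2s$ state}

The amplitude $\mu$ is of order $x^2$. A correction of relative order $\alpha x^2$ is therefore a magnetic coupling of order $\alpha x^4$, and the operators of order $1/m^4$ must now be kept.

Parity and time reversal allow three kinds of spin-dependent operators linear in both the Coulomb and the radiation field: $\sigma^iB^j\nabla^kE^l$, $\sigma^iE^j\nabla^kB^l$, and $\vec\sigma\cdot(\vec E\times\partial_t\vec E)$. In the last two the Coulomb field is odd in $\vec r$, so an $s$--$s$ matrix element needs an extra factor $\omega r$ and is of order $x^6$. Between $s$ states the first reduces to $\vec\sigma\cdot\vec B\,\delta^3(\vec r)$. The cross term in $\vec E^{\,2}$ vanishes for a magnetic multipole, whose electric field is perpendicular to $\vec r$. The potentials $\nabla^4V$ and $(\nabla V)^2$ leave the two states orthogonal, and change $\mu$ only in relative order $x^4$.

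The leading logarithm and the term of order $x^3$ are thus due to two operators, the contact potential and the magnetic contact term. Both coefficients can be fixed from the Lamb shift and the $g$ factor of the ground state.

We begin with the contact potential $U$, which shifts the $2s$ level by $x^2\eta/8$. With $P_v=y\,e^{-\rho/2}$ and $y=\rho-\rho^2/2$, the solution of the perturbed radial equation that is orthogonal to $P_v$ is
\begin{equation}
\delta P_v=\frac\eta8\Big[8y(\ln\rho+\gamma_E)-4-6\rho+13\rho^2-\rho^3\Big]e^{-\rho/2}.
\end{equation}
In Eq.~(\ref{mu}) the potential is now $V+U$. The matrix element of $U$, the perturbed $1s$ orbital, and the perturbed $2s$ orbital give, in that order,
\begin{equation}
\frac{\delta\mu}{\mu}=\eta\bigg[-\frac{27}{16}+(\lambda-4)+\Big(1-\ln\frac32\Big)\bigg]
=-\eta\Big[\frac{75}{16}+\ln\frac98\Big].
\end{equation}
The energy shifts give $3\,\delta\omega/\omega=-7\eta$. By Eq.~(\ref{HF}), the same potential changes the $g$ factor of the ground state by $4\,\delta E$.

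Next, let the magnetic contact term change $g/2$ in the ground state by $h$. Its $1s$--$2s$ matrix element is $h/\sqrt8$, so it changes the rate by $\delta\Gamma/\Gamma_0=-81h/(16x^2)$. The two operators together give $\delta g=4\,\delta E+2h$. Eliminating $h$, we arrive at
\begin{equation}
\frac{\delta\Gamma}{\Gamma_0}=-\frac1{x^2}\bigg\{\Big[\frac{25}4+2\ln\frac98\Big]\delta E_{1s}+\frac{81}{32}\,\delta g_{1s}\bigg\}.
\label{M1master}
\end{equation}

For the self-energy, the contact parts of $\delta E_{1s}$ and $\delta g_{1s}$ are, in units of $(\alpha/\pi)x^4$ and apart from constants \cite{PCJY,PP},
\begin{equation}
\frac43L+A_{50}x\qquad{\rm and}\qquad \frac{32}9L+\pi\Big(\frac{89}{16}+\frac83\ln2\Big)x .
\end{equation}
Since the correction of order $\alpha$ vanishes \cite{LF}, it follows that
\begin{equation}
R_{\rm SE}^{2s}=x^2\bigg\{-\Big[\frac{52}3+\frac83\ln\frac98\Big]L+C_M\bigg\}-119.191\,x^3+\ldots,
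\label{M1SE}
\end{equation}
where the logarithmic coefficient is $-17.647\,42$. The constant $C_M$ contains an analog of the Bethe logarithm, which we have not evaluated.

Vacuum polarization is entirely of contact type at this order. In the same units, $\delta g_{1s}=-\frac{16}{15}+\pi(\frac59+\frac7{216})x$, where the last term comes from the magnetic loop \cite{gVP}. Equation~(\ref{M1master}) then gives
\begin{equation}
R_{\rm VP}^{2s}=\Big[\frac{131}{30}+\frac8{15}\ln\frac98\Big]x^2-6.797\,97\,x^3+\ldots
\label{M1VP}
\end{equation}

\section{Discussion}

The most accurate all-order results for $2p_{1/2}$ are those of Ref.~\cite{KKDY}. They refer to the operator $z$, that is, to a uniform oscillating electric field rather than a real photon. We denote the corresponding correction by $R_z$. It differs from $R_{\rm SE}$ already in the leading order, for the following reason.

The anomalous moment $a_e=\alpha/2\pi$ couples to the electric field through the spin-orbit interaction. This adds $\frac12a_e(\vec p\times\vec\sigma)_z$ to the dipole operator, which changes $D$ by the fraction $\frac12a_e\omega\,\vec\sigma\cdot\vec l$. For a real photon the magnetic field adds $-\frac14a_e\omega\,\vec\sigma\cdot\vec l$, which is $a_e$ times the spin term in Eq.~(\ref{D}). The sum of the two is the term included in Ref.~\cite{SPC}, but only the first is present in $R_z$. For $2p_{1/2}$ this lowers the constant by $3/16$.

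The single logarithm changes in two ways. Dropping the retardation term in Eq.~(\ref{b2res}) adds $47/160$. A uniform field has $q^2=\omega^2$, so $F_1$ multiplies $D$ by $1+(\alpha/3\pi)L\omega^2$, which adds $3/32$. Thus
\begin{equation}
R_z=R_{\rm SE}-\frac3{16}x^2+x^4\Big[\frac{31}{80}L+O(1)\Big].
\label{Rz}
\end{equation}

In Table~\ref{tab1} this expansion, which has no adjustable parameter, is compared with the all-order values. For $Z=2$ to 5 the leading-order formula misses them by 3 to 36 times their quoted errors. The present expansion differs from them by at most 1.3 times those errors. The last column shows the remainder divided by $x^4$. It varies smoothly for $Z\ge10$ and points to a limit near 60, the size expected from the contact term $K_0A_{60}=60.8$. The entries for $Z=4$ and 5 lie about two errors below that trend. The data are not precise enough to test $R_{41}$ sharply.

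The comparison does decide between the two values of $R_{20}$ in Ref.~\cite{SPC}. The term $R_{30}$ is negative, so it cannot explain the larger value 6.67. Using that value would move the predictions for $Z=4$ and 5 by more than 25 times the errors of Ref.~\cite{KKDY}. The all-order data therefore support the analytic value 6.051~68, and the 10\% error attached to it is no longer needed.

Adding Eqs.~(\ref{RSE}) and (\ref{RVP}), we obtain the one-loop corrections to the E1 rates,
\begin{eqnarray}
R_{2p_{1/2}}&=&x^2\big[-2.621\,737\,L+6.576\,03\big]-18.912\,63\,x^3
\nonumber\\
&&+\,x^4\big[1.966\,303\,L^2-10.800\,95\,L+O(1)\big],
\\
R_{2p_{3/2}}&=&x^2\big[-2.621\,737\,L+6.508\,71\big]-18.912\,63\,x^3
\nonumber\\
&&+\,x^4\big[1.966\,303\,L^2-7.448\,35\,L+O(1)\big].
\end{eqnarray}
The radiative correction to the M2 decay of $2p_{3/2}$ and the two-photon decays of the $2p$ states enter in order $x^4$ without a logarithm. In hydrogen the new terms change the $2p_{1/2}$ rate by $-1.7$ parts in $10^8$. A prediction of the lifetime at that level would also require recoil and two-loop corrections, which are not treated here.

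For the M1 decay, Eq.~(\ref{M1SE}) has the sign of the high-$Z$ results of Ref.~\cite{SPC}, but the large coefficient of $x^3$ shows that the series cannot be used at $Z\ge50$. The constant $C_M$ is now the only unknown one-loop coefficient through order $\alpha(Z\alpha)^3$. A low-$Z$ numerical calculation, or an evaluation of the low-energy part, would complete the rate to that order.

\begin{thebibliography}{99}

\bibitem{reviews} M. I. Eides, H. Grotch, and V. A. Shelyuto, Phys. Rep. {\bf 342}, 63 (2001); V. A. Yerokhin, K. Pachucki, and V. Patk\'o\v{s}, Ann. Phys. (Berlin) {\bf 531}, 1800324 (2019), arXiv:1809.00462.

\bibitem{PCJY} K. Pachucki, A. Czarnecki, U. D. Jentschura, and V. A. Yerokhin, Phys. Rev. A {\bf 72}, 022108 (2005), arXiv:physics/0506227.

\bibitem{PP} K. Pachucki and M. Puchalski, Phys. Rev. A {\bf 96}, 032503 (2017), arXiv:1707.08518.

\bibitem{IK} S. G. Karshenboim, JETP {\bf 80}, 593 (1995); V. G. Ivanov and S. G. Karshenboim, JETP {\bf 82}, 656 (1996); Phys. Lett. A {\bf 210}, 313 (1996).

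\bibitem{SPC} J. Sapirstein, K. Pachucki, and K. T. Cheng, Phys. Rev. A {\bf 69}, 022113 (2004), arXiv:hep-ph/0311134.

\bibitem{KKDY} M. G. Kozlov, M. Y. Kaygorodov, Yu. A. Demidov, and V. A. Yerokhin, arXiv:2412.01231.

\bibitem{LF} D. L. Lin and G. Feinberg, Phys. Rev. A {\bf 10}, 1425 (1974); R. Barbieri and J. Sucher, Nucl. Phys. B {\bf 134}, 155 (1978).

\bibitem{K97} S. G. Karshenboim, Z. Phys. D {\bf 39}, 109 (1997).

\bibitem{JCP} U. D. Jentschura, A. Czarnecki, and K. Pachucki, Phys. Rev. A {\bf 72}, 062102 (2005), arXiv:physics/0603123.

\bibitem{KHK} V. I. Korobov, L. Hilico, and J.-Ph. Karr, Phys. Rev. Lett. {\bf 112}, 103003 (2014).

\bibitem{Grant} I. P. Grant, J. Phys. B {\bf 7}, 1458 (1974). See also Eq.~(19) of Ref.~\cite{KKDY}, which corresponds to the opposite sign of the small component.

\bibitem{Drake} G. W. F. Drake, Phys. Rev. A {\bf 3}, 908 (1971); G. Feinberg and J. Sucher, Phys. Rev. Lett. {\bf 26}, 681 (1971).

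\bibitem{gVP} S. G. Karshenboim, Phys. Lett. A {\bf 266}, 380 (2000); S. G. Karshenboim and A. I. Milstein, Phys. Lett. B {\bf 549}, 321 (2002).

\end{thebibliography}

\begin{table}[p]
\caption{\label{tab1}
Self-energy correction $R_z$ for the $2p_{1/2}$ state. The all-order values are from Table I of Ref.~\cite{KKDY}. The third column is the leading-order formula of Ref.~\cite{SPC}. The fourth is Eq.~(\ref{Rz}) with the term $\frac12R_{30}x^5L$ included and the uncalculated constant of order $x^4$ omitted. The remainder is the second column minus the fourth, divided by $x^4$.}
\begin{ruledtabular}
\begin{tabular}{cllll}
$Z$ & All orders & Leading order & Present work & Remainder \\
\colrule
2  & $-0.003\,55(4)$ & $-0.003\,43$ & $-0.003\,53$ & \\
3  & $-0.007\,00(3)$ & $-0.006\,70$ & $-0.006\,98$ & \\
4  & $-0.011\,23(2)$ & $-0.010\,63$ & $-0.011\,23$ & $1(28)$ \\
5  & $-0.016\,13(3)$ & $-0.015\,05$ & $-0.016\,17$ & $22(17)$ \\
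10 & $-0.047\,62(5)$ & $-0.040\,86$ & $-0.049\,12$ & $52.8(1.8)$ \\
20 & $-0.131\,25(2)$ & $-0.086\,04$ & $-0.154\,6$ & $51.4$ \\
30 & $-0.230\,11(2)$ & $-0.091\,70$ & $-0.339\,1$ & $47.5$ \\
40 & $-0.339\,52(2)$ & $-0.034\,50$ & $-0.656\,8$ & $43.7$ \\
50 & $-0.459\,30(1)$ & $+0.101\,86$ & $-1.169\,5$ & $40.1$ \\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
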